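\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Inc}{\operatorname{Inc}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\RHom}{R\mspace{-2mu}\operatorname{Hom}}
\newcommand{\HOM}{\mathcal{H}om}
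\newcommand{\END}{\mathcal{E}nd}
\newcommand{\ddbar}{\partial\overline{\partial}}

\begin{document}

\title[Formality on compact complex surfaces]{Formality conjecture for bundles and torsion-free sheaves on compact complex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a compact complex surface with a Gauduchon metric. The DG-algebra $\RHom(F,F)$ is formal for every polystable vector bundle $F$ on $X$ if and only if $\deg K_X\le 0$. We give analogous necessary and sufficient conditions for Gieseker polystable torsion-free sheaves on K\"ahler surfaces and for torsion-free sheaves with reductive automorphism group. We also remove the projectivity assumption from the formality theorem for minimal surfaces of Kodaira dimension $0$. When our conditions fail, every singularity of finite type over $\Z$ occurs on a stratum of constant embedding dimension of the corresponding moduli spaces of vector bundles on $X$.
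\end{abstract}

\maketitle

\section{Introduction}

Bandiera, Manetti and Meazzini \cite{BMM} proved that a polystable sheaf on a minimal projective surface of Kodaira dimension $0$ has a formal DG-Lie algebra of derived endomorphisms. The purpose of this paper is to remove the projectivity assumption and to find the exact range of such a theorem for vector bundles and torsion-free sheaves. We call a coherent sheaf $F$ \emph{formal} if $\RHom(F,F)$ is formal as an associative DG-algebra. This implies formality as a DG-Lie algebra.

\begin{theorem}[=Theorems~\ref{thm.kod0} and \ref{thm.main}]\label{thm.intro1}
Let $X$ be a compact complex surface with canonical bundle $K$ and a Gauduchon metric.
\begin{enumerate}
\item Every slope polystable vector bundle on $X$ is formal if and only if $\deg K\le0$.
\item Suppose that the metric is K\"ahler. Every Gieseker polystable torsion-free sheaf on $X$ is formal if and only if $\deg K<0$ or $K$ is torsion.
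\item Every torsion-free sheaf on $X$ with reductive automorphism group is formal if and only if $H^0(K^{-1})\neq0$.
\end{enumerate}
Moreover, if $X$ is minimal of Kodaira dimension $0$ and $\nu$ is the order of $K$, then every coherent sheaf $F$ such that $\bigoplus_{k=0}^{\nu-1}F\otimes K^k$ has reductive automorphism group is formal.
\end{theorem}

The last assertion applies to polystable sheaves with support of any dimension, so it contains the main theorem of \cite{BMM}. It also applies on primary and secondary Kodaira surfaces, which are not K\"ahler.

The interest in formality comes from moduli theory: the Kuranishi space $\Def(F)$ of a formal sheaf is a cone defined by quadratic forms. Kaledin and Lehn \cite{KL} conjectured that polystable sheaves on projective K3 surfaces are formal. After partial results of Zhang \cite{Zh}, this was proved by Budur and Zhang \cite{BZ}. For stable bundles on hyperk\"ahler surfaces quadraticity goes back to Verbitsky \cite{Ve}, and for polystable sheaves on projective surfaces it is equivalent to DG-Lie formality \cite{BMM2}.

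The theorem of \cite{BMM} has since been extended in several ways. Davison \cite{Da} proved formality in $2$-Calabi--Yau categories, Chen, Pertusi and Zhao \cite{CPZ} treated Enriques categories, and Meazzini and Onorati \cite{MO} treated twisted sheaves. Manetti \cite{Ma} recently proved the associative version of the theorem of \cite{BMM}. In all these results the canonical bundle, or its categorical substitute, has finite order.

Among the positive statements of Theorem~\ref{thm.intro1}, those for which $\Ext^2(F,F)=0$ are elementary. The new ones concern non-projective surfaces and the case where $K$ has degree zero and infinite order. The latter includes all scalar-flat K\"ahler surfaces which are not Ricci-flat. There the obstruction space can be nonzero and there is no finite Calabi--Yau cover.

Most of the work goes into the three converses, which we prove in a strong form. For a simple vector bundle $E$, let $\Sigma(E)\subset\Def(E)$ be the locus where the Zariski tangent space has the same dimension as at $E$, with its natural scheme structure (Definition~\ref{def.sigma}). If $\Def(E)$ is a quadratic cone, then $\Sigma(E)$ is its vertex, a linear space.

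\begin{theorem}[=Theorem~\ref{thm.murphy}]\label{thm.intro2}
Let $X$ be a compact complex surface with a Gauduchon metric and with $H^0(K^{-1})=0$. For every scheme $Y$ of finite type over $\Z$ and every $y\in Y(\C)$ there is a simple vector bundle $E$ on $X$ such that $\Sigma(E)$ has the singularity type of $(Y_\C,y)$. If $\deg K>0$, then $E$ can be chosen slope stable. If the metric is K\"ahler, $\deg K=0$ and $K$ is not torsion, then $E$ can be chosen Gieseker stable.
\end{theorem}

This is Murphy's law in the sense of Vakil \cite{Va}, on each single surface and for each single metric. It concerns the strata $\Sigma(E)$; we do not claim that the spaces $\Def(E)$ themselves have arbitrary singularities. It follows that, among surfaces of nonnegative Kodaira dimension, the conclusion of \cite{BMM} characterises the minimal ones of Kodaira dimension $0$, even if one tests it only on stable bundles. It also follows that the reductivity criterion proved in \cite{BMM} for K3 and abelian surfaces fails on every Enriques and every bielliptic surface.

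Section~\ref{sec.review} collects the background. Section~\ref{sec.algebra} proves an algebraic formality criterion. Section~\ref{sec.serre} gives a version of Serre's construction which works on non-algebraic surfaces and controls both stability and morphisms. In Section~\ref{sec.proof} we use it to encode a configuration of points and lines in the Higgs fields of a bundle, and deduce Theorem~\ref{thm.intro2} from Mn\"ev--Sturmfels universality. Theorem~\ref{thm.intro1} is proved in Section~\ref{sec.formality}.

\section{Review of stability, minimal models and Kuranishi spaces}\label{sec.review}

We work over $\C$. A surface is a compact connected complex manifold $X$ of dimension $2$. We fix a Gauduchon metric, that is, a Hermitian metric whose form $\Omega$ satisfies $\ddbar\Omega=0$. The degree of a line bundle is $\deg L=\int_Xc_1(L,h)\wedge\Omega$, for any Hermitian metric $h$ on $L$. Nonzero effective divisors have positive degree. The slope $\mu=\deg/\rk$ and slope stability are defined as usual \cite{LT}. For a K\"ahler metric, Gieseker stability of torsion-free sheaves is defined by comparing the pairs $(\mu,\chi/\rk)$ lexicographically. On a polarised surface this is the usual notion. Recall that $K$ is torsion exactly when $X$ is minimal of Kodaira dimension $0$ \cite{BHPV}.

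By Schuster's theorem \cite{Schu}, every coherent sheaf $F$ on $X$ has a finite locally free resolution $\mathcal E^*$. We represent $\RHom(F,F)$ by the Dolbeault algebra $A^{0,*}_X(\HOM^*(\mathcal E^*,\mathcal E^*))$. The automorphism group of $F$ is reductive if and only if $\End(F)$ is semisimple. This holds if and only if
\begin{equation}\label{eq.schur}
F=\bigoplus_{i=1}^nF_i^{\oplus m_i},\qquad \End(F_i)=\C,\qquad \Hom(F_i,F_j)=0\quad\text{for } i\ne j.
\end{equation}

\subsection*{Minimal models}
Call a DG-algebra $A$ \emph{basic} if it contains closed orthogonal idempotents $e_1,\dots,e_n$ with sum $1$ which form a basis of $H^0(A)$, and if $H=H^*(A)$ is finite dimensional and concentrated in degrees $0,1,2$. Put $\Bbbk=\bigoplus\C e_i$. Homotopy transfer gives a minimal $A_\infty$ structure on $H$ and an $A_\infty$ quasi-isomorphism $f\colon H\to A$, both strictly unital over $\Bbbk$. For degree reasons, the structure is determined by the products
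\[m_k\colon (H^1)^{\otimes_\Bbbk k}\to H^2,\qquad k\ge2.\]

Consider the quiver whose arrows from $i$ to $j$ are a basis of $(e_iH^1e_j)^\vee$. Let $\Pi$ be its completed path algebra, with paths written from left to right. The transposes of the $m_k$ assign to each element $\epsilon$ of a basis of $(e_iH^2e_j)^\vee$ a \emph{relation} $r_\epsilon\in e_i\Pi e_j$, involving only paths of length at least $2$. The dual of the bar construction of $H$ is obtained by adjoining to $\Pi$ the generators $\epsilon$, in degree $-1$, with $d\epsilon=r_\epsilon$. Hence the following operations do not change the isomorphism class of the $A_\infty$ structure:
\begin{itemize}
\item substituting for each arrow $a$ the sum of $a$ and a series of longer paths with the same endpoints;
\item adding to each $r_\epsilon$ a series of terms $c\,ur_{\epsilon'}v$ with the same endpoints, where $c\in\C$ and the paths $u,v$ are not both trivial.
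\end{itemize}
If these operations make all the relations quadratic, then $A$ is formal over $\Bbbk$. In the situation of \eqref{eq.schur}, the algebra $A=\RHom(\bigoplus F_i,\bigoplus F_i)$ is basic. Its formality over $\Bbbk$ implies that of $F$, by passing to matrices.

\subsection*{Kuranishi spaces}
In what follows $R$ is a local Artin $\C$-algebra, $\ell$ denotes length, and a subscript $R$ denotes a deformation over $X\times\Spec R$.

\begin{lemma}\label{lem.lift}
Let $V_R$ be a deformation of a vector bundle $V$. Every section of $V$ lifts to $V_R$ if and only if $\ell(H^0(V_R))=\ell(R)h^0(V)$. In this case any lifts of a basis of $H^0(V)$ form an $R$-basis of $H^0(V_R)$. In particular $H^0(V_R)\to H^0(V_{R/J})$ is then surjective for every ideal $J$.
\end{lemma}

\begin{proof}
Induction on the length of a finite $R$-module $J$ gives $\ell(H^0(V_R\otimes J))\le\ell(J)h^0(V)$. Taking for $J$ the maximal ideal, we see that equality for $J=R$ forces $H^0(V_R)\to H^0(V)$ to be surjective. Conversely, lifts of a basis define maps $J^{\oplus h^0(V)}\to H^0(V_R\otimes J)$. These are injective by the same induction, hence bijective.
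\end{proof}

\begin{definition}\label{def.sigma}
Let $E$ be a simple vector bundle. Write the completed local ring of $\Def(E)$ as $\C[[x_1,\dots,x_m]]/(f_1,\dots,f_s)$ with $m=h^1(\END E)$. We denote by $\Sigma(E)$ the formal germ defined by all the $f_j$ and all the $\partial f_j/\partial x_i$.
\end{definition}

Thus $\Sigma(E)$ is cut out by a Fitting ideal of the module of differentials, and does not depend on the presentation. If $\RHom(E,E)$ is formal as a DG-Lie algebra, then $\Def(E)$ is \emph{quadratic}: the $f_j$ can be chosen to be quadratic forms \cite{GM}. In that case $\Sigma(E)$ is defined by linear forms, so it is smooth.

A \emph{Higgs field} on $E$ will mean a morphism $E\to E\otimes K$.

\begin{lemma}\label{lem.sigma}
A deformation $E_R$ of a simple bundle $E$ is an $R$-point of $\Sigma(E)$ if and only if every Higgs field on $E$ lifts to $E_R$.
\end{lemma}

\begin{proof}
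Let $J=\Hom_\C(R,\C)$, a faithful $R$-module of length $\ell(R)$, and put $\mathcal V=\END E_R\otimes_RJ$. Since $E$ is simple, $\Def(E)$ prorepresents its deformation functor and $\End(E_R)=R$. Considering the extensions of $E_R$ to the ring $R\oplus J$, we identify $H^1(\mathcal V)$ with the kernel of the Jacobian matrix $J^m\to J^s$. So $E_R$ lies in $\Sigma(E)$ if and only if $h^1(\mathcal V)=\ell(R)h^1(\END E)$.

We have $h^0(\mathcal V)=\ell(R)$ and $\chi(\mathcal V)=\ell(R)\chi(\END E)$. The condition is therefore equivalent to $h^2(\mathcal V)=\ell(R)h^2(\END E)$. By Serre duality $H^2(\mathcal V)$ is dual to $H^0(\END E_R\otimes K)$, and Lemma~\ref{lem.lift} concludes the proof.
\end{proof}

Two germs have the same \emph{singularity type} if their completed local rings become isomorphic after adjoining finitely many power series variables to each.

\section{DG-algebras with a duality of degree two}\label{sec.algebra}

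\begin{definition}
A \emph{duality} on a basic DG-algebra is an injective map $\sigma$ from a subset of $\{1,\dots,n\}$ to $\{1,\dots,n\}$ such that:
\begin{enumerate}
\item $e_iH^2e_j$ has dimension $1$ if $j=\sigma(i)$, and is zero otherwise;
\item the product $e_iH^1\times H^1e_{\sigma(i)}\to e_iH^2e_{\sigma(i)}$ is a perfect pairing whenever $\sigma(i)$ is defined.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm.algebra}
A basic DG-algebra $A$ with a duality $\sigma$ is formal over $\Bbbk$ in each of the following cases:
\begin{enumerate}
\item $\sigma$ has no periodic points;
\item $\sigma$ is the identity of $\{1,\dots,n\}$, and there is a linear map $\int\colon A^2\to\C$ which vanishes on coboundaries and graded commutators and is nonzero on every $e_iH^2e_i$.
\end{enumerate}
\end{theorem}

The first case includes that of $H^2=0$, where $\sigma$ has empty domain. The second is the known Calabi--Yau case, see \cite{VdB,Da,Ma}. We include the short Darboux-type argument for the sake of a self-contained proof.

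\begin{proof}
There is one relation $r_i\in e_i\Pi e_{\sigma(i)}$ for every $i$ in the domain of $\sigma$. Its quadratic part is $q_i=\sum_aaa^*$, where $a$ runs over the arrows starting at $i$. Each $a^*$ starts at the end of $a$, and the $a^*$ form a basis of the span of the arrows ending at $\sigma(i)$. Put $r=\sum r_i$ and $q=\sum q_i$.

Suppose that $r=q+r^{(k)}+(\text{longer paths})$, with $r^{(k)}$ homogeneous of length $k\ge3$. Let $\theta$ be a derivation of $\Pi$ over $\Bbbk$ which sends arrows to combinations of paths of length $k-1$. The substitution $a\mapsto a-\theta(a)$ replaces $r^{(k)}$ by $r^{(k)}-\theta(q)$. An infinite composition of such substitutions with increasing $k$ converges. So it suffices to solve $\theta(q)=r^{(k)}$.

(1) We show that every path $w$ of length $k$, with vertices $v_0,\dots,v_k$ and $v_k=\sigma(v_0)$, has the form $\theta(q)$. Write $w=aw'$ with $a$ an arrow. Put $\theta(a^*)=w'$, put $\theta(b^*)=0$ for the other arrows $b$ starting at $v_0$, and let $\theta$ vanish on the arrows not ending at $v_k$. Then
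\[\theta(q)=w+\sum_{b\colon v_1\to v_k}\theta(b)b^*,\]
where the sum is absent if $\sigma(v_1)$ is undefined. Each $\theta(b)$ is a multiple of $w'$. So the sum is a combination of paths with vertices $v_1,\dots,v_k,\sigma(v_1)$.

Let $h(v)$ be the largest $t\ge0$ for which $\sigma^t(v)$ is defined. It is finite by assumption, and $h(v_k)=h(v_0)-1$. The claim follows by induction on $h(v_0)+\dots+h(v_{k-1})$.

(2) Let $C\subset\Pi$ be the closure of the span of the commutators. The components of $f\colon H\to A$ on the tensor powers of $H^1$ define a series $\alpha=\sum_w\alpha_w\otimes w$, indexed by paths, with $\alpha_w\in A^1$. With the usual suspension signs, the equations of an $A_\infty$ morphism read
\[d\alpha+\alpha^2=\sum_i\eta_i\otimes r_i+\sum_{u,i,v}\eta_{u,i,v}\otimes ur_iv .\]
Here $\eta_i$ represents the chosen generator of $e_iH^2e_i$, the $\eta_{u,i,v}$ lie in $A^2$, and the paths $u,v$ are not both trivial. We normalise the generators so that $\int\eta_i=1$. Applying $\int$ to the left hand side gives
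\[\tfrac12\sum_{w,w'}\Big(\int\alpha_w\alpha_{w'}\Big)(ww'-w'w)\in C.\]
Paths which are not closed lie in $C$. Hence, after an operation of the second type, we may assume that $r\in C$. This property is preserved by substitutions.

A combination of closed paths lies in $C$ exactly when its coefficients sum to zero on each orbit of cyclic rotation. Therefore $\sum aa^*=-\sum a^*a$, which gives $\theta(q)=\sum[a,\theta(a^*)]$. For the same reason $r^{(k)}=\sum[a,w_a]$, with $w_a$ a combination of paths from the end of $a$ to its start. It remains to take $\theta(a^*)=w_a$.
\end{proof}

\begin{lemma}\label{lem.invariants}
If a finite group $\Gamma$ acts on a formal DG-algebra $A$, then $A^\Gamma$ is formal.
\end{lemma}

\begin{proof}
We use Seidel's criterion \cite[Theorem 2.6]{AS}. In characteristic zero, $A$ is formal if and only if it has a Hochschild $1$-cocycle $(b^k)_{k\ge0}$ with $b^0=0$ such that $b^1$ induces multiplication by $i$ on $H^i(A)$ for all $i$. The average of such a cocycle over $\Gamma$ has the same properties. Being equivariant, it restricts to a cocycle of $A^\Gamma$ with these properties.
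\end{proof}

\section{Serre's construction on Gauduchon surfaces}\label{sec.serre}

Fix a point $p\in X$ and local coordinates $x,y$ at $p$. We shall control subsheaves by means of the following standard multiplicity estimate.

\begin{lemma}\label{lem.order}
For every vector bundle $V$ and every real number $c$ there is an integer $n_0$ such that $\ord_p s<n_0$ for all nonzero morphisms $s\colon\Lambda\to V$ from line bundles with $\deg\Lambda\ge c$. Moreover, the degrees of the subsheaves of $V$ are bounded above.
\end{lemma}

\begin{proof}
Choose a Hermitian metric on $V$. The current $\Theta=i\ddbar\log|s(e)|^2$, with $e$ a local frame of $\Lambda$, is globally defined. It satisfies $\Theta\ge-C\Omega$, where $C$ depends only on the curvature of $V$. Since $\ddbar\Omega=0$, we have $\int\Theta\wedge\Omega=-2\pi\deg\Lambda$. So $\deg\Lambda$ is bounded above. Applied to the exterior powers of $V$, this proves the last assertion.

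If $\deg\Lambda\ge c$, the mass of the positive current $\Theta+C\Omega$ is uniformly bounded. On a fixed coordinate ball and for a fixed constant $C'$, the function $\log|s(e)|^2+C'(|x|^2+|y|^2)$ is then plurisubharmonic, with Laplacian of uniformly bounded mass. Its Lelong number at $p$, which is $2\ord_ps$, is therefore uniformly bounded.
\end{proof}

\begin{lemma}\label{lem.germ}
Let $V=U\oplus L$, with $U$ a vector bundle and $L$ a line bundle, and let $c$ be a real number. There are a germ $v\in V_p$, whose second component generates $L_p$, and an integer $n_1$ such that
\[\ord_p(s\wedge v)<n_1\]
for all $0\le a<\rk V$ and all nonzero $s\colon\Lambda\to\bigwedge^aV$ with $\Lambda$ a line bundle of degree at least $c$.
\end{lemma}

\begin{proof}
Take $n_0$ as in Lemma~\ref{lem.order} for the bundle $\bigwedge^*V$. Choose local frames $u_1,\dots,u_r$ of $U$ and $l$ of $L$, and put
\[v=u+l,\qquad u=\sum_{i=1}^rx^{n_0i}y^{n_0(r-i)}u_i .\]
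Write $s=s_0+s_1\wedge l$ according to the global decomposition $\bigwedge^aV=\bigwedge^aU\oplus(\bigwedge^{a-1}U\otimes L)$. Each of $s_0,s_1$ is either zero or of order less than $n_0$. The coefficient of $l$ in $s\wedge v$ is $s_0-s_1\wedge u$. If $s_0\neq0$, it has order less than $n_0$.

Suppose that $s_0=0$, and let $\bar s_1$ be the leading form of $s_1$. Since $a-1<r$, some $\bar s_1\wedge u_i$ is nonzero. In the $i$th summand of $\bar s_1\wedge u$ the exponents of $x$ lie in $[n_0i,n_0(i+1))$, so different summands do not cancel. Hence $n_1=n_0(r+1)$ works.
\end{proof}

The next result elaborates on Serre's construction of bundles from zero-dimensional subschemes. For its use on non-algebraic surfaces see \cite{BLP}.

\begin{proposition}\label{prop.serre}
Assume that $X$ carries a line bundle of positive degree. Let $U,M,T$ be vector bundles, possibly zero, and let $D$ be a line bundle. Then there is a vector bundle $E$ with subbundles $U\subset N\subset E$ and $E/N\cong M$ having the following properties. Here $Q=E/U$, $G=N/U$, and $\iota\colon N\to Q$ is the natural map.
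\begin{enumerate}
\item $G$ is slope stable of rank $2$, with determinant $D$.
\item $\Hom(N,T)=\Hom(T,Q)=0$.
\item $\Hom(N,Q\otimes K^e)=H^0(K^e)\cdot\iota$ for $|e|\le1$.
\item Suppose that $U,M$ are nonzero and slope semistable, with $\mu(U)\le\mu(E)\le\mu(M)$. Then every nonzero saturated subsheaf $S\subset E$ with $\mu(S)\ge\mu(E)$ is contained in $U$ or contains $N$.
\end{enumerate}
\end{proposition}

\begin{proof}
The rank and the slope $\mu(E)$ are determined by the data. Let $\deg P>0$ and put $L_1=D\otimes P^{-k}$, $L_2=P^k$. For $k$ large, both $\mu(E)$ and $\frac12\deg D$ lie strictly between $\deg L_1$ and $\deg L_2$, and
\begin{equation}\label{eq.vanish}
\Hom(L_2,T)=\Hom(T,L_1)=\Hom(L_2,L_1\otimes K^e)=0\qquad(|e|\le1).
\end{equation}
Put $V=U\oplus L_1$ and $W=M\oplus L_2$.

\smallskip\emph{Marked points.}
A marked point consists of a point $z\in X$, germs $f,g\in\Oh_z$ with an isolated common zero at $z$, and germs $v\in V_z$, $\xi\in W_z^\vee$ whose components in $L_1$ and $L_2^\vee$ are generators. We use these generators to trivialise $L_1$ and $L_2$ near $z$. The marked point is \emph{reduced} if $(f,g)$ is the maximal ideal.

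Choose finitely many reduced marked points, distinct from each other and from $p$, so that the following conditions hold for $|e|\le1$. The hypotheses are understood in the fibres at all these points.
\begin{enumerate}
\item[(a)] If $s\colon V\to W\otimes K^e$ satisfies $\xi s(v)=0$, then $s=0$.
\item[(b)] If $s\colon V\to T$ satisfies $s(v)=0$, or $s\colon T\to W$ satisfies $\xi s=0$, then $s=0$.
\item[(c)] If $s\colon V\to L_1\otimes K^e$ and $t\colon L_2\to W\otimes K^e$ satisfy $s(v)=\xi t(1)$, then $s$ and $t$ are the projection and the inclusion multiplied by the same $\omega\in H^0(K^e)$.
\end{enumerate}
Each implication is true if its hypothesis is imposed at all possible $(z,v,\xi)$. So a counterexample violates the hypothesis on a nonempty open set of triples, and can be removed by marking a new point. The spaces of morphisms are finite dimensional, so finitely many points suffice. Taking the union of two disjoint such sets, we may assume that (a) still holds after any one point is deleted.

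We add a marked point at $p$. By Lemma~\ref{lem.order} there is a number $c$ with the following property: if subsheaves $S'\subset V$ and $S''\subset W$ satisfy $\deg S'+\deg S''\ge-\rk(E)|\mu(E)|$, then both have degree at least $c$. Apply Lemma~\ref{lem.germ} to $(V,c)$ and to $(W^\vee,c-\deg W)$. This gives germs $v,\xi$ at $p$ and a common integer $n_1$. We take $(f,g)=(x^n,y^n)$, where $n\ge2n_1$ also exceeds the bound of Lemma~\ref{lem.order} for $(L_2,\frac12\deg D)$.

\smallskip\emph{The extension.}
Let $\Xi\subset X$ be the subscheme defined by the ideals $(f,g)$. Let $W'$ be the kernel of the surjection $W\to\Oh_\Xi$ given by the germs $\xi$. There is an exact sequence
\[\Ext^1(W',V)\to\Ext^2(\Oh_\Xi,V)=\bigoplus_zV_z/(f,g)V_z\to\Ext^2(W,V),\]
in which the first map takes the local extension classes. By Serre duality, the image in $\Ext^2(W,V)$ of the vector $v$ at a reduced marked point $z$ is a nonzero multiple of the functional $s\mapsto\xi s(v)(z)$ on $\Hom(V,W\otimes K)$.

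By (a) these functionals span $\Ext^2(W,V)$, even after one of them is deleted. So every element of $\Ext^2(W,V)$ is a combination of them with all coefficients nonzero. After rescaling the vectors at the reduced points, we thus obtain an extension
\[0\to V\to E\to W'\to0\]
with local class $v$ at every marked point, including $p$. Explicitly,
\begin{equation}\label{eq.local}
V_z=U_z\oplus\Oh_zv,\qquad E_z=U_z\oplus\Oh_z^2\oplus\ker\xi,\qquad W'_z=(f,g)L_{2,z}\oplus\ker\xi .
\end{equation}
Here $v$ maps to $(f,g)\in\Oh_z^2$, and $(a,b)\in\Oh_z^2$ maps to $ga-fb$. So $E$ is locally free, $U$ is a subbundle and $E\to M$ is surjective. Denoting its kernel by $N$, we have exact sequences
\begin{gather*}
0\to V\to N\to\mathcal I_\Xi L_2\to0,\qquad 0\to L_1\to Q\to W'\to0,\\
0\to L_1\to G\to\mathcal I_\Xi L_2\to0.
\end{gather*}
Morphisms from $\mathcal I_\Xi L_2$ to a vector bundle extend to $L_2$.

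\smallskip\emph{Proof of} (1).
An invertible subsheaf of $G$ of degree at least $\frac12\deg D$ cannot lie in $L_1$. So it has a nonzero map to $L_2$ of order at least $n$ at $p$, contrary to the choice of $n$.

\smallskip\emph{Proof of} (2).
At a marked point, $v$ maps to zero in the fibre of $N$. By (b), a morphism $N\to T$ therefore vanishes on $V$, and a morphism $T\to Q$ lands in $L_1$. Both are then zero by \eqref{eq.vanish}.

\smallskip\emph{Proof of} (3).
Let $\psi\colon N\to Q\otimes K^e$. The induced map $V\to W'\otimes K^e$ is zero by (a). Hence $\psi$ is a morphism of extensions, and it induces $s\colon V\to L_1\otimes K^e$ and $t\colon L_2\to W\otimes K^e$. Compatibility with the local extension classes at a reduced marked point says that $s(v)=\xi t(1)$ in the fibre. By (c), for some $\omega$ the map $\psi-\omega\iota$ factors through a morphism $\mathcal I_\Xi L_2\to L_1\otimes K^e$. This is zero by \eqref{eq.vanish}.

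\smallskip\emph{Proof of} (4).
Let $S'=S\cap V$ and let $S''$ be the image of $S$ in $W$. Both have degree at least $c$. We claim that $S'=V$ or $S''=0$. Suppose not. Then $a=\rk S'<\rk V$ and $b=\rk S''>0$. Consider the Pl\"ucker morphisms
\[s\colon\det S'\to\textstyle\bigwedge^aV,\qquad t\colon\det S''\to\bigwedge^bW=\bigwedge^{\rk W-b}W^\vee\otimes\det W .\]
By Lemma~\ref{lem.germ}, some coordinate $\lambda\colon V_p\to\Oh_p$ of the map $s\wedge-$ satisfies $\ord_p\lambda(v)<n_1$. It vanishes on $S'$. Likewise the contraction of $t$ with $\xi$ has order less than $n_1$. So, contracting $t$ with suitable $b-1$ members of a local frame of $W^\vee$, we find $w\in W_p$ with $\ord_p\xi(w)<n_1$. On a punctured neighbourhood of $p$, $w$ is a section of $S''$.

Put $\gamma=\xi(w)$, and let $w_0$ be the component of $w$ in $\ker\xi$. In the notation of \eqref{eq.local}, consider the germs
\[\epsilon_1=(0,(\gamma,0),gw_0),\qquad\epsilon_2=(0,(0,-\gamma),fw_0).\]
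They lift $gw$ and $fw$, and $f\epsilon_1-g\epsilon_2=\gamma v$. On a punctured neighbourhood of $p$ they are sections of $S+V$. Extend $\lambda$ to $S+V$ by zero on $S$. By Hartogs' theorem the functions $\lambda(\epsilon_i)$ are holomorphic at $p$, whence
\[\xi(w)\lambda(v)=x^n\lambda(\epsilon_1)-y^n\lambda(\epsilon_2)\in(x^n,y^n).\]
The left hand side has order less than $2n_1\le n$. This contradiction proves the claim.

Thus $S\subset V$ or $V\subset S$. In the first case, if $S\to L_1$ were nonzero, the inequalities $\mu(U)\le\mu(E)$ and $\deg L_1<\mu(E)$ would give $\mu(S)<\mu(E)$. So $S\subset U$. In the second case, if $N\not\subset S$, then $E/S$ is an extension of a quotient of $M$ by $\mathcal I_\Xi L_2$. It then has slope greater than $\mu(E)$, which is again impossible.
\end{proof}

We can now state the result from which all our counterexamples follow.

\begin{theorem}\label{thm.murphy}
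Assume that $H^0(K^{-1})=0$. Let $Y$ be a scheme of finite type over $\Z$ and let $y\in Y(\C)$. There is a simple vector bundle $E$ on $X$ such that $\Sigma(E)$ has the singularity type of $(Y_\C,y)$. Moreover:
\begin{enumerate}
\item if $\deg K>0$, then $E$ can be chosen slope stable;
\item if the metric is K\"ahler, $\deg K=0$ and $K$ is not torsion, then $E$ can be chosen Gieseker stable.
\end{enumerate}
\end{theorem}

In cases (1) and (2) the assumption $H^0(K^{-1})=0$ holds automatically.

\section{Proof of Theorem~\ref{thm.murphy}}\label{sec.proof}

We first check that Proposition~\ref{prop.serre} applies. If $\deg K\ne0$, then $K$ or $K^{-1}$ has positive degree. If $b_1(X)$ is odd, the degree does not vanish identically on $\operatorname{Pic}^0(X)$ \cite[Section 1.3]{LT}. If $b_1(X)$ is even and $\deg K=0$, then $H^0(K)=0$ because $K$ is nontrivial, and so $X$ is projective \cite[Chapter IV]{BHPV}. In all cases there is a line bundle of positive degree.

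\subsection*{Configurations}
Let $Z_1,\dots,Z_n\subset\C^3$ be distinct subspaces of dimension $1$ or $2$, that is, points and lines in $\mathbb P^2$. Let $\Inc(R)$ be the set of their lifts to direct summands $Z_{i,R}\subset R^3$ such that $Z_{i,R}\subset Z_{j,R}$ whenever $Z_i\subset Z_j$. This functor is prorepresentable.

By the Mn\"ev--Sturmfels universality theorem for schemes \cite[Theorem 1.3 and Section 2.1]{LV}, every point of $Y$ is in the image of a smooth morphism from an open subset of an incidence scheme of points and lines in $\mathbb P^2$. So we can choose the configuration in such a way that $\Inc$ has the singularity type of $(Y_\C,y)$. In \cite{LV} four points in general position are kept fixed; letting them move only contributes a factor $PGL_3$. Adding a general point also contributes a smooth factor. We may thus assume that the configuration contains five points, no three of them collinear.

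\subsection*{A bundle whose endomorphisms record the configuration}
Apply Proposition~\ref{prop.serre} with $U=M=T=0$ and $D=\Oh_X$, and call $S_0$ the resulting bundle $G$. For $i=1,\dots,n$ apply it again with
\[U=S_0,\qquad M=0,\qquad D=\Oh_X,\qquad T=\bigoplus_{j<i,\ |e|\le1}S_j\otimes K^e .\]
We get extensions $0\to S_0\to N_i\to S_i\to0$. The $S_i$ are slope stable of rank $2$ with trivial determinant, and for $|e|\le1$ they satisfy
\begin{equation}\label{eq.homS}
\Hom(S_i,S_j\otimes K^e)=\begin{cases}H^0(K^e)\cdot\Id&i=j,\\0&i\ne j,\end{cases}\qquad\Hom(N_i,S_0\otimes K^e)=0 .
\end{equation}
The classes of the $N_i$ define an extension
\[0\to S_0\to I\to S_1\oplus\dots\oplus S_n\to0 .\]
By the last equality in \eqref{eq.homS}, no nonzero $\omega\in H^0(K^e)$ annihilates the class of $N_i$. Hence $\Hom(S_i,I\otimes K^e)=0$ for $i\ge1$.

Let $\mathbf A=(A;A_1,\dots,A_n)$ be a finite dimensional vector space with $n$ subspaces. Denote by $I(\mathbf A)\subset I\otimes A$ the inverse image of $\bigoplus S_i\otimes A_i$. We claim that
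\begin{equation}\label{eq.homI}
\Hom(I(\mathbf A),I(\mathbf A')\otimes K^e)=H^0(K^e)\otimes\Hom(\mathbf A,\mathbf A')\qquad(|e|\le1),
\end{equation}
where $\Hom(\mathbf A,\mathbf A')$ consists of the linear maps sending each $A_i$ into $A_i'$. Indeed, by \eqref{eq.homS} a morphism restricts on $S_0\otimes A$ to some $\theta\in H^0(K^e)\otimes\Hom(A,A')$. Its difference with $\theta$ factors through a map $\bigoplus S_i\otimes A_i\to I\otimes A'\otimes K^e$, which is zero. So the morphism equals $\theta$, and $\theta$ must respect the subspaces.

For $J\subset\{1,\dots,n\}$ let $I_J\subset I$ be the inverse image of $\bigoplus_{i\in J}S_i$. Put $Z_J=\bigcap_{i\in J}Z_i$, with $Z_\emptyset=\C^3$. Let $\mathcal J$ consist of the empty set, the singletons, the pairs $\{i,j\}$ with $Z_i\subsetneq Z_j$, and the whole set. Define
\[B=I(\C^3;Z_1,\dots,Z_n),\qquad M=B\oplus\bigoplus_{J\in\mathcal J}I_J .\]
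The bundle $M$ is slope semistable of degree $0$. By \eqref{eq.homI} and the presence of five points in general position, the only nonzero spaces of morphisms between its summands are
\begin{equation}\label{eq.list}
\begin{aligned}
&\Hom(I_J,I_{J'})=\C\quad(J\subset J'),&\qquad&\Hom(I_J,B)=Z_J\quad(|J|\le2),\\
&\Hom(B,I)=(\C^3)^\vee,&&\End(B)=\C .
\end{aligned}
\end{equation}

A \emph{datum} over $R$ will mean deformations $S_{0,R},\dots,S_{n,R}$, an extension $I_R$ of $\bigoplus_{i\ge1}S_{i,R}$ by $S_{0,R}$ deforming $I$, and a point of $\Inc(R)$. By the same formulas, a datum defines deformations $I_{J,R}$, $B_R$ and $M_R$.

\begin{lemma}\label{lem.datum}
Fix a datum over $R$ and a surjection $R'\to R$ of local Artin algebras.
\begin{enumerate}
\item Every lift to $\Inc(R')$ of its configuration extends to a lift of the datum.
\item All endomorphisms and all Higgs fields of $M$ lift to $M_R$.
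\item Let $M'$ be a lift of $M_R$ to $R'$ to which all endomorphisms of $M$ lift. Then $M'$ is isomorphic, as a lift of $M_R$, to the bundle defined by a lift of the datum.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The trace of the obstruction to lifting a bundle is the obstruction to lifting its determinant, which vanishes in characteristic zero. By \eqref{eq.homS} and Serre duality, the trace is injective on $\Ext^2(S_i,S_i)$, and $\Ext^2(S_i,S_0)=0$ for $i\ge1$. So the bundles and the extension classes lift.

(2) Each morphism in \eqref{eq.list} lifts; for the pairs $J$ this is the incidence condition. The assertion on Higgs fields then follows from \eqref{eq.homI}.

(3) By Lemma~\ref{lem.lift}, the map $\End(M')\to\End(M_R)$ is surjective, and its kernel is nilpotent. Lifting idempotents, we write $M'=B'\oplus\bigoplus I'_J$. Let $I'$ be the summand lifting $I_R$. The inclusions $I_{J,R}\subset I_R$ and $B_R\subset I_R\otimes\C^3$ lift to embeddings of subbundles $I'_J\subset I'$ and $B'\subset I'\otimes\C^3$.

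By Lemma~\ref{lem.lift}, $\Hom(I'_J,I')$ is freely generated by the embedding. For $J\subset J'$ the morphism $I_J\to I_{J'}$ lifts, and so $I'_J\subset I'_{J'}$. Put $S'_0=I'_\emptyset$ and $S'_i=I'_{\{i\}}/S'_0$. By Nakayama's lemma $I'_J/S'_0=\bigoplus_{i\in J}S'_i$ for every $J\in\mathcal J$.

Next put
\[Z'_J=\Hom(I'_J,B')\subset\Hom(I'_J,I'\otimes\C^3)=(R')^3,\qquad Z'_i=Z'_{\{i\}} .\]
By Lemma~\ref{lem.lift}, $Z'_J$ is a direct summand lifting $Z_J$, and $Z'_i$ lifts $Z_{i,R}$. In particular $Z'_\emptyset=(R')^3$. If $Z_i\subsetneq Z_j$, then $Z'_{\{i,j\}}$ is contained in $Z'_i\cap Z'_j$ and equals $Z'_i$ by Nakayama's lemma. So $(Z'_i)\in\Inc(R')$. Finally $B'$ contains $S'_0\otimes\C^3+\sum_iI'_{\{i\}}\otimes_{R'}Z'_i$, and equality holds by Nakayama's lemma once more.
\end{proof}

\subsection*{The bundle $E$}
Apply Proposition~\ref{prop.serre} to the bundle $M$ just defined, with
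\[U=M\otimes K^{-1},\qquad D=K^{-1},\qquad T=U\oplus M .\]
Denote by $\alpha\colon E\to M$ the projection and by $\beta\colon M=U\otimes K\to E\otimes K$ the inclusion. We use the same letters for their twists.

Let $\psi\colon E\to E\otimes K^e$ with $e=0$ or $1$. By Proposition~\ref{prop.serre}(3), after subtracting some $\omega\cdot\Id$ we have $\psi(N)\subset U\otimes K^e$. By Proposition~\ref{prop.serre}(2),
\begin{equation}\label{eq.NQ}
\Hom(N,U\otimes K^e)=\Hom(M,Q\otimes K^e)=0\qquad(e=0,1).
\end{equation}
Hence $\psi$ comes from a morphism $M\to U\otimes K^e$. Now $\Hom(M,U)=H^0(K^{-1})\otimes\End(M)=0$ by \eqref{eq.homI}. Therefore $E$ is simple, and
\begin{equation}\label{eq.higgs}
\Hom(E,E\otimes K)=H^0(K)\cdot\Id\ \oplus\ \beta\circ\End(M)\circ\alpha .
\end{equation}

Let $\mathcal D(R)$ be the set of isomorphism classes of the following objects: a datum over $R$, a deformation $E_R$ of $E$, and lifts
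\[\alpha_R\colon E_R\to M_R,\qquad\beta_R\colon M_R\to E_R\otimes K\]
of $\alpha$ and $\beta$. We do not require that $\alpha_R\beta_R=0$. This is the deformation functor of a finite diagram of vector bundles and vector spaces, so it has a hull by Schlessinger's criterion \cite{Schl}. By \eqref{eq.higgs} and Lemmas~\ref{lem.datum}(2) and \ref{lem.sigma}, the deformation $E_R$ lies in $\Sigma(E)$. We obtain morphisms
\[\Inc\longleftarrow\mathcal D\longrightarrow\Sigma(E).\]
We now show that both are smooth, so that $\Sigma(E)$ has the singularity type of $(Y_\C,y)$. In the next two proofs $R'\to R$ is a small extension with kernel $\C\varepsilon$, and an object of $\mathcal D(R)$ is given.

\begin{lemma}
The morphism $\mathcal D\to\Inc$ is smooth.
\end{lemma}

\begin{proof}
Given a lift of the configuration, lift the datum by Lemma~\ref{lem.datum}(1), and let $M'$ be the associated bundle. By Lemmas~\ref{lem.datum}(2) and \ref{lem.lift}, the Higgs field $\alpha_R\beta_R$ on $M_R$ lifts to a Higgs field $\theta'$ on $M'$. We look for a lift $(E',\alpha',\beta')$ with $\alpha'\beta'=\theta'$.

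Such lifts exist locally on $X$, because $\alpha$ is surjective. To compare them, consider the sequence
\[0\to\HOM(Q,N)\to\END E\to\HOM(E,M)\oplus\HOM(U,E)\to\HOM(U,M)\to0,\]
whose last two maps are $h\mapsto(\alpha h,-h\beta)$ and $(a,b)\mapsto a\beta+\alpha b$. It is exact, since its last three terms form the tensor product of the surjections $E^\vee\to U^\vee$ and $E\to M$. So any two lifts are locally isomorphic, and the sheaf of automorphisms of a lift is $\HOM(Q,N)$.

The obstruction to a global lift is therefore a class $o\in H^2(\HOM(Q,N))$. Its image in $H^2(\END E)$ is the obstruction to lifting $E_R$, and so has trace zero. But the trace $H^2(\HOM(Q,N))\to H^2(\Oh_X)$ is Serre dual to the map $H^0(K)\to\Hom(N,Q\otimes K)$, $\omega\mapsto\omega\iota$. This map is surjective by Proposition~\ref{prop.serre}(3). Hence $o=0$.
\end{proof}

\begin{lemma}
The morphism $\mathcal D\to\Sigma(E)$ is smooth.
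\end{lemma}

\begin{proof}
Let $E'$ be a lift of $E_R$ lying in $\Sigma(E)$. By Lemmas~\ref{lem.sigma} and \ref{lem.lift}, $\beta_R\alpha_R$ lifts to a Higgs field $\phi$ on $E'$. In suitable local frames of its source and target,
\[\phi=\begin{pmatrix}\Id&0\\0&\varepsilon\delta\end{pmatrix},\]
where the first block has size $\rk M$. The blocks $\delta$ define a global morphism from $\ker(\beta\alpha)=N$ to $\operatorname{coker}(\beta\alpha)=Q\otimes K$. So $\delta=\omega\iota$ for some $\omega\in H^0(K)$. Replacing $\phi$ by $\phi-\varepsilon\omega\Id$, we may assume that $\delta=0$. The image $M'$ of $\phi$ is then a subbundle lifting $M_R$, and $\phi=\beta'\alpha'$, where $\alpha',\beta'$ lift $\alpha_R,\beta_R$.

By Lemma~\ref{lem.datum}(3), it remains to show that every $h\in\End(M)$ lifts to $M'$. Lift $\beta h\alpha$ to a Higgs field $\psi$ on $E'$. By Proposition~\ref{prop.serre}(3) and Lemma~\ref{lem.lift}, the map $\ker\alpha'\to\operatorname{coker}\beta'$ induced by $\psi$ is also induced by $\omega'\Id$, for some $\omega'\in H^0(K)\otimes R'$ vanishing at the closed point. After subtracting $\omega'\Id$ we have $\psi(\ker\alpha')\subset\beta'(M')$. By \eqref{eq.NQ} there are no nonzero morphisms $\ker\alpha'\to M'$ or $M'\to\operatorname{coker}\beta'$. Hence $\psi=\beta'h'\alpha'$ for some $h'\in\End(M')$, and $h'$ lifts $h$.
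\end{proof}

\subsection*{Stability}
We have
\[\mu(U)=-\deg K,\qquad\mu(E)=-\tfrac12\deg K,\qquad\mu(M)=0 .\]
If $\deg K>0$, then subsheaves of $U$ have slope less than $\mu(E)$ and torsion-free quotients of $M$ have slope greater than $\mu(E)$. So $E$ is slope stable by Proposition~\ref{prop.serre}(4).

Suppose finally that the metric is K\"ahler, $\deg K=0$ and $K$ is not torsion. Then $X$ is projective, as noted above. By the classification of surfaces $K$ is not numerically trivial, so there is a line bundle $L$ with $K\cdot L>0$.

The bundle $E$ has a filtration refining $U\subset N\subset E$ whose factors are slope stable of degree $0$. They are bundles of the form $S_i\otimes K^{-1}$, then $G$, then bundles of the form $S_i$. In particular $E$ is slope semistable. Let $0\ne S\subsetneq E$ be saturated of degree $0$. In each factor, $S$ induces either zero or a subsheaf of finite colength. So $\chi(S)$ is bounded above, and
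\[\frac{c_1(S)}{\rk S}=-t\,c_1(K),\]
with $t$ in a finite set. By Proposition~\ref{prop.serre}(4) there are two cases. If $S\subset U$, then $t=1$. If $S\supset N$, then $t=\rk E/(2\rk S)$. In both cases $t>\frac12$. By Riemann--Roch,
\[\frac{\chi(S\otimes L^k)}{\rk S}-\frac{\chi(E\otimes L^k)}{\rk E}=\frac{\chi(S)}{\rk S}-\frac{\chi(E)}{\rk E}-k\big(t-\tfrac12\big)K\cdot L .\]
For large $k$ this is negative for all such $S$, so $E\otimes L^k$ is Gieseker stable. Twisting does not change $\Sigma(E)$, and Theorem~\ref{thm.murphy} is proved.\qed

\section{Formality of derived endomorphisms}\label{sec.formality}

We begin with the minimal surfaces of Kodaira dimension $0$. As in \cite{BMM}, a cyclic cover reduces the problem to the case of a trivial canonical bundle.

\begin{theorem}\label{thm.kod0}
Let $X$ be a compact complex surface whose canonical bundle has finite order $\nu$. Let $F$ be a coherent sheaf such that $\bigoplus_{k=0}^{\nu-1}F\otimes K^k$ has reductive automorphism group. Then $F$ is formal.
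\end{theorem}

\begin{proof}
Write $F$ as in \eqref{eq.schur}. Suppose first that $\nu=1$, and let $\omega$ be a holomorphic volume form. By Serre duality and Stokes' theorem, the Dolbeault algebra of $\bigoplus F_i$ satisfies the hypotheses of Theorem~\ref{thm.algebra}(2), with the functional $a\mapsto\int_X\omega\wedge\operatorname{Tr}(a)$. Here $\operatorname{Tr}$ is the supertrace.

In general, let $\pi\colon\widetilde X\to X$ be the \'etale cyclic cover of degree $\nu$ trivialising $K$, and let $\Gamma$ be its Galois group. Then
\[\End(\pi^*F)=\bigoplus_{k\in\Z/\nu}\Hom(F,F\otimes K^k).\]
The radical of this algebra is $\Gamma$-invariant, hence graded. If it were nonzero, it would contain a nonzero morphism $F_i\to F_j\otimes K^k$. By assumption such a morphism is an isomorphism, so the radical would contain a nonzero idempotent. Thus $\End(\pi^*F)$ is semisimple, and $\pi^*F$ is formal by the first case.

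If $\mathcal E^*$ resolves $F$, its Dolbeault algebra is the $\Gamma$-invariant part of the Dolbeault algebra of $\pi^*\mathcal E^*$. We conclude by Lemma~\ref{lem.invariants}.
\end{proof}

Tensoring by a torsion line bundle preserves stability, slopes and Hilbert polynomials. So Theorem~\ref{thm.kod0} applies to slope polystable bundles, and to Gieseker polystable sheaves with support of any dimension.

\begin{theorem}\label{thm.main}
Let $X$ be a compact complex surface with a Gauduchon metric.
\begin{enumerate}
\item All slope polystable vector bundles are formal if and only if $\deg K\le0$.
\item If the metric is K\"ahler, all Gieseker polystable torsion-free sheaves are formal if and only if $\deg K<0$ or $K$ is torsion.
\item All torsion-free sheaves with reductive automorphism group are formal if and only if $H^0(K^{-1})\ne0$.
\end{enumerate}
When the condition fails there is a vector bundle, respectively slope stable, Gieseker stable or simple, whose Kuranishi space is not quadratic. In particular the three equivalences also hold for DG-Lie formality.
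\end{theorem}

\begin{proof}
If the condition fails, Theorem~\ref{thm.murphy} provides a bundle $E$ of the stated kind with $\Sigma(E)$ singular. Its Kuranishi space is not quadratic, so $\RHom(E,E)$ is not formal even as a DG-Lie algebra.

For sufficiency, write $F$ as in \eqref{eq.schur} and let $A$ be the basic algebra of $\bigoplus F_i$. Then
\[e_iH^2e_j=\Ext^2(F_j,F_i)=\Hom(F_i,F_j\otimes K)^\vee .\]
In (1) and (2), if $\deg K<0$ these spaces vanish by slope semistability, and Theorem~\ref{thm.algebra}(1) applies. If $K$ is torsion we use Theorem~\ref{thm.kod0}.

It remains to treat (1) when $K$ has degree $0$ and infinite order. The bundles $F_i$ and $F_j\otimes K$ are slope stable of the same slope, so every nonzero morphism between them is an isomorphism. Put $\sigma(i)=j$ when $F_i\cong F_j\otimes K$. By Serre duality the Yoneda product
\[\Ext^1(F_k,F_j\otimes K)\times\Ext^1(F_j,F_k)\to\Ext^2(F_j,F_j\otimes K)=\C\]
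is perfect, so $\sigma$ is a duality. A periodic point would give $F_i\cong F_i\otimes K^t$ for some $t>0$. Taking determinants, $K^{t\rk F_i}$ would be trivial. So there are no periodic points, and Theorem~\ref{thm.algebra}(1) applies.

For (3), let $0\ne s\in H^0(K^{-1})$. If $s$ has no zeros, then $K$ is trivial and Theorem~\ref{thm.kod0} applies. Otherwise, suppose that $\psi\colon F_i\to F_j\otimes K$ is nonzero. Then $s\psi\colon F_i\to F_j$ is nonzero, because $F_j$ is torsion-free, and it is not surjective at the zeros of $s$. This contradicts \eqref{eq.schur}. So $H^2=0$ and $F$ is formal.
\end{proof}

\begin{corollary}
Let $X$ be a compact complex surface of nonnegative Kodaira dimension, with any Gauduchon metric. The following are equivalent:
\begin{enumerate}
\item $X$ is minimal of Kodaira dimension $0$;
\item every slope polystable vector bundle on $X$ is formal;
\item every slope stable vector bundle on $X$ has a quadratic Kuranishi space.
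\end{enumerate}
\end{corollary}

\begin{proof}
Some positive power of $K$ has a nonzero section. Hence $\deg K\ge0$, with equality exactly when $K$ is torsion. Now apply Theorem~\ref{thm.main}.
\end{proof}

\begin{corollary}
Every Enriques, bielliptic or secondary Kodaira surface carries a simple vector bundle which is not formal. In particular, in Theorem~\ref{thm.kod0} with $\nu>1$ it is not enough that $F$ itself have reductive automorphism group.
\end{corollary}

\begin{proof}
On these surfaces $K$ is a nontrivial torsion line bundle, so $H^0(K^{-1})=0$.
\end{proof}

\end{document}
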